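\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{examp}[thm]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\cont}{\mathrm{cont}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\begin{document}
\title[Two criteria for branching of discrete series]{Branching of discrete series: short proofs of two criteria of {\O}rsted and Vargas}
\author{Claude}
\date{Autonomous unpublished manuscript}

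\begin{abstract}
For a discrete series representation of a semisimple Lie group and a reductive subgroup $H$, {\O}rsted and Vargas characterized $H$-admissibility by means of differential operators, and discrete decomposability by a cusp form condition on the reproducing kernel. We give short proofs of both criteria. They use the restriction of matrix coefficients to $H$, Baire's theorem, and classical theorems of Harish-Chandra about a single group. No result on branching laws is assumed. We also find that the cusp form condition need only be tested on one matrix coefficient.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\pi$ be an irreducible unitary representation of a Lie group $G$, and let $H$ be a closed subgroup. Two basic questions about $res_H(\pi)$ are whether it is a Hilbert sum of irreducible representations ({\it discretely decomposable}), and whether in addition the multiplicities are finite ({\it $H$-admissible}). Suppose that $G$ is semisimple, $H$ is reductive and $\pi$ is in the discrete series. Then $\pi$ acts on a reproducing kernel space $V$ of sections over $G/K$, and the discrete series of $H$ have models of the same kind. {\O}rsted and Vargas answered both questions in terms of these models \cite[Theorems 4.3 and 7.1]{OV2}.

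\begin{itemize}
\item[(A)] $res_H(\pi)$ is admissible if and only if it has an irreducible subrepresentation and every continuous $H$-map from $V$ into a discrete series of $H$ is the restriction of a differential operator.
\item[(B)] $res_H(\pi)$ is discretely decomposable if and only if all normal derivatives along $H$ of the lowest $K$-type spherical function are cusp forms on $H$. Equivalently, the reproducing kernel $K_\lambda(\cdot,y)$ restricts to a cusp form on $H$ for each $y\in G$.
\end{itemize}
The existence of an irreducible subrepresentation is not in the printed statement of (A), but it is used in the proof. It obviously follows from admissibility, and Example~\ref{ex:empty} shows that the converse implication is false without it.

For holomorphic discrete series, the direct implication in (A) has precedents in the work of Kobayashi--Pevzner \cite{KP} and Nakahama \cite{N}. The general proof in \cite{OV2} develops a calculus of Carleman kernels. It also invokes a theorem of Duflo--Vargas \cite{DV}, Harish-Chandra's theorem on modules of finite length, and three results of Kobayashi on discretely decomposable modules. The proof of (B) needs, besides, the whole family of normal derivatives and an intermediate criterion involving the center of $U(\h)$. Later accounts \cite{Va}, \cite{OV4} quote the results of \cite{OV2}, and we know of no other proofs. Criteria of a different nature, by wave front sets and associated varieties, are given by Kitagawa \cite{Ki}.

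Our proofs are organized around the bounded $H$-maps
$$T_v:V\to L^2(H),\qquad T_vf(h)=(f,\pi(h)v),$$
where $v$ is $K$-finite. The components of a differential operator are exactly these maps, and the functions in (B) are values of them. Two observations then do most of the work. First, the $K$-finite vectors form a space of countable dimension, whereas the $H$-maps form a Banach space; so the finite multiplicities in (A) come from Baire's theorem. Second, if $T_vv$ is a cusp form, then $T_v$ kills the component $v_c$ of $v$ in the continuous spectrum, and evaluation at the identity gives $\|v_c\|^2=0$. This removes the normal derivatives and the center of $U(\h)$ from the proof of (B).

Several ingredients are due to others, although we prove them here. Lemma~\ref{lem:T} contains the continuity of the normal derivatives \cite{OV1} and the square integrability of discrete factors \cite{GW}. Lemma~\ref{lem:all} is a Hilbert space version of \cite[Lemma 1.5]{Ko}, and its filtration is Kobayashi's. Lemma~\ref{lem:diff} is the criterion of \cite[Lemma 4.2]{OV2}. The proof of Theorem~\ref{thm:A}\,a) follows the ideas of \cite{DV} and \cite[Proposition 1.6]{Ko}. The restriction of Schwartz functions is from Harris--He--\'Olafsson \cite{HHO}. Our evaluation at the identity is close in spirit to the computation of the kernel of the restriction map in \cite[\S3.2]{OV3}.

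Section 2 fixes the setting, and Section 3 contains two lemmas common to both proofs. The main results are Theorem~\ref{thm:A}, which gives (A), and Theorem~\ref{thm:B}, which gives (B).

\section{Preliminaries}

The setting is that of \cite{OV2}. The group $G$ is connected, linear and semisimple, with Cartan involution $\theta$, maximal compact subgroup $K$ and complexified Cartan decomposition $\g=\mathfrak k+\p$. The subgroup $H$ is closed, reductive and $\theta$-stable, with maximal compact subgroup $L=H\cap K$. Thus $H=H^0L$, where $H^0$ is the identity component. Both $G$ and $H$ have compact Cartan subgroups. Inner products are linear in the first variable, and an {\it $H$-map} is a bounded linear intertwining operator.

Let $(\pi,V)$ be a discrete series representation of $G$ with lowest $K$-type $(\tau,W)$. We use the model $V=H^2(G,\tau)$, a closed subspace of
$$L^2(G\times_\tau W)=\{f\in L^2(G)\otimes W: f(xk)=\tau(k)^{-1}f(x),\ k\in K\}$$
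on which $G$ acts by left translations. Likewise, each discrete series representation of $H$ is realized on an irreducible closed subspace $Y=H^2(H,\sigma)$ of $L^2(H\times_\sigma Z)$, where $(\sigma,Z)$ is an irreducible representation of $L$.

Such irreducible subspaces lie in eigenspaces of the Casimir operator, which is elliptic on these bundles. Hence they consist of real analytic functions, and point evaluations are continuous. Define $\kappa_w\in V$ and $k_z\in Y$ by
$$(f(e),w)=(f,\kappa_w),\qquad (g(e),z)=(g,k_z)\qquad (f\in V,\ g\in Y).$$
The map $w\mapsto\kappa_w$ is $K$-equivariant and $z\mapsto k_z$ is $L$-equivariant. Both are nonzero, hence injective. The reproducing kernel $K_\lambda$ of $V$ and the spherical function $\Phi_0=K_\lambda(\cdot,e)$ are given by $K_\lambda(\cdot,y)^\star w=\pi(y)\kappa_w$.

We write $V_K$ for the space of $K$-finite vectors, and $[\sigma]$ for the $\sigma$-isotypic component. Criterion (A) needs only the following results of Harish-Chandra.

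\begin{fact}\label{fact:HC}
a) $V$ has finite $K$-multiplicities, and $V_K$ is a dense subspace of smooth vectors which is irreducible under $U(\g)$ \cite[\S3.4]{Wa}.

b) An irreducible unitary representation of $H$ has finite $L$-multiplicities \cite[\S3.4]{Wa}.

c) An irreducible representation $\sigma$ of $L$ occurs in only finitely many inequivalent discrete series representations of $H$ \cite[Lemma 70]{HC1}.
\end{fact}

Statement c) is immediate from the parametrization of the discrete series. In a unitary representation containing $\sigma$, the Casimir eigenvalue of $\h$ is at most that of $\mathfrak l$ on $\sigma$, so the Harish-Chandra parameter lies in a bounded part of a lattice.

The results we quote pass from $H^0$ to $H$ in the usual way. An irreducible unitary representation of $H$ is a finite sum of irreducible representations of $H^0$, and each of the latter occurs in finitely many of the former. Functions on $H$ are treated one component at a time.

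Let $D\mapsto\bar D$ be the conjugation of $U(\g)$ with respect to $\g_\R$, and let $R$ denote right differentiation. Differentiating $(f(x),w)=(f,\pi(x)\kappa_w)$ gives
\begin{equation}\label{eq:der}
(R_Df(x),w)=(f,\pi(x)\pi(\bar D)\kappa_w)\qquad(f\in V,\ D\in U(\g)).
\end{equation}
By Fact~\ref{fact:HC}\,a), $V_K=\pi(U(\g))\kappa_w$ for any $w\ne0$. Therefore $V_K$ has countable dimension, and $x\mapsto(f,\pi(x)v)$ is real analytic for all $f\in V$, $v\in V_K$.

For a unitary representation $\cH$ of $H$, let $\cH_\disc$ be the closed span of its irreducible closed subspaces, and let $\cH_\cont=\cH_\disc^\perp$. Discrete decomposability means $\cH=\cH_\disc$. For an $H$-map $A:\cH\to\cH'$, Schur's lemma applied to $A$ and to $A^\star$ gives
\begin{equation}\label{eq:schur}
A(\cH_\disc)\subset\cH'_\disc,\qquad A(\cH_\cont)\subset\cH'_\cont.
\end{equation}
In particular, discrete decomposability passes to closed invariant subspaces.

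\begin{rmk}\label{rmk:adm}
It is well known that if $\cH$ has finite $L$-multiplicities, then $\cH=\cH_\disc$. Otherwise, take $\sigma$ occurring in $\cH_\cont$, and a closed invariant subspace $\cH'\subset\cH_\cont$ for which $\dim\cH'[\sigma]$ is positive and minimal. We may assume that $\cH'[\sigma]$ generates $\cH'$. In any splitting of $\cH'$ into two orthogonal invariant subspaces, one of them contains $\cH'[\sigma]$, by minimality. So $\cH'$ is irreducible, a contradiction.
\end{rmk}

\section{Structure of the restricted matrix coefficients}

From now on, $V_\disc$ and $V_\cont$ refer to the action of $H$. For $v\in V_K$ we set
$$T_vf(h)=(f,\pi(h)v)\qquad(f\in V,\ h\in H).$$

\begin{lem}\label{lem:T}
$T_v$ is an $H$-map from $V$ into the left regular representation $L^2(H)$. Every irreducible closed $H$-subspace of $V$ is a discrete series representation of $H$.
\end{lem}

\begin{proof}
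Let $P$ be the projector onto a finite sum of $K$-isotypic components containing $v$. The space $P\pi(C_c(G))v$ is finite dimensional and has $v$ in its closure, so it contains $v$. Since $P$ is given by integration against a function on $K$, we get $v=\pi(\alpha)v$ for some $\alpha\in C_c(G)$.

Put $B=\operatorname{supp}\alpha$ and $\varphi(x)=(f,\pi(x)v)$. Then $\varphi(h)=\int_B\overline{\alpha(x)}\varphi(hx)\,dx$, whence
$$|\varphi(h)|^2\le\|\alpha\|_2^2\int_{hB}|\varphi(x)|^2\,dx.$$
For fixed $x$, the set $\{h\in H:x\in hB\}$ lies in a left $H$-translate of the compact set $H\cap BB^{-1}$. Integrating over $H$, we obtain
$$\|T_vf\|_{L^2(H)}^2\le\|\alpha\|_2^2\operatorname{vol}_H(H\cap BB^{-1})\,\|\varphi\|_{L^2(G)}^2.$$
By the orthogonality relations, $\|\varphi\|_{L^2(G)}$ is a constant times $\|f\|\|v\|$. Equivariance is clear.

Since $T_vf(e)=(f,v)$ and $V_K$ is dense, an irreducible closed $H$-subspace is not killed by every $T_v$. So it embeds in $L^2(H)$.
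\end{proof}

\begin{lem}\label{lem:all}
If $V_\disc$ contains a nonzero $K$-finite vector, then $V_\disc=V$.
\end{lem}

\begin{proof}
The $L$-isotypic projectors preserve $V_K$ and $V_\disc$, so there is a nonzero $v\in V_K\cap V_\disc[\sigma]$ for some $\sigma$. The closed span $V'$ of $\pi(H)v$ is a Hilbert sum of discrete series, by \eqref{eq:schur} and Lemma~\ref{lem:T}. For each discrete series $Y$, the map $A\mapsto Av$ embeds $\Hom_H(V',Y)$ in $Y[\sigma]$. By Fact~\ref{fact:HC}\,b) and c), the sum is finite, and $V'$ has finite $L$-multiplicities.

Let $U_n(\g)$ be the standard filtration of $U(\g)$. Put $M=V'\cap V_K$ and $M_n=\pi(U_n(\g))M$. These spaces are stable under $\h$ and $L$. As an $L$-module, $M_n$ is a quotient of $U_n(\g)\otimes M$. Hence $M_n$ has finite $L$-multiplicities, and so does its closure $\overline{M_n}$.

If $u\in M_n$ and $f\perp M_n$, then all derivatives of the analytic function $T_uf$ vanish at $e$, so $T_uf$ vanishes on $H^0$. Thus $\overline{M_n}$ is invariant under $H^0L=H$, and Remark~\ref{rmk:adm} gives $M_n\subset V_\disc$. By irreducibility $\bigcup_nM_n=V_K$, which is dense in $V$.
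\end{proof}

\section{Admissibility via differential operators}

As in \cite{OV2}, a {\it differential operator} is a map $\cD:C^\infty(G\times_\tau W)\to C^\infty(H\times_\sigma Z)$ given by a finite sum
\begin{equation}\label{eq:D}
\cD f(h)=\sum_j(R_{D_j}f(h),w_j)\,z_j\qquad(D_j\in U(\g),\ w_j\in W,\ z_j\in Z).
\end{equation}
We call a map $S:V\to Y=H^2(H,\sigma)$ {\it differential} if it is the restriction of such a $\cD$. By \eqref{eq:der} and Lemma~\ref{lem:T}, a differential map is automatically bounded. Nothing below changes if smooth coefficients are allowed in \eqref{eq:D}, because the direct implication in the next lemma uses only the point $h=e$.

\begin{lem}\label{lem:diff}
An $H$-map $S:V\to Y$ is differential if and only if $S^\star k_z\in V_K$ for all $z\in Z$.
\end{lem}

We prove the lemma after stating the main result of this section.

\begin{thm}\label{thm:A}
Let $Y=H^2(H,\sigma)$ be a discrete series representation of $H$.

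a) If $res_H(\pi)$ is admissible, then every $H$-map $V\to Y$ is differential.

b) If some nonzero $H$-map $V\to Y$ is differential, then $res_H(\pi)$ is discretely decomposable.

c) If every $H$-map $V\to Y$ is differential, then $Y$ has finite multiplicity in $res_H(\pi)$.

Consequently, $res_H(\pi)$ is admissible if and only if $V_\disc\neq0$ and, for every $Y$, every $H$-map $V\to Y$ is differential.
\end{thm}

\begin{proof}[Proof of Lemma~\ref{lem:diff}]
By equivariance and the definition of $k_z$,
\begin{equation}\label{eq:S}
(Sf(h),z)=(f,\pi(h)S^\star k_z).
\end{equation}
If $S$ is given by \eqref{eq:D}, we set $h=e$ and use \eqref{eq:der} to find
$$S^\star k_z=\sum_j(z,z_j)\,\pi(\bar D_j)\kappa_{w_j}\in V_K.$$

Conversely, fix $w\ne0$ and an orthonormal basis $\{z_j\}$ of $Z$, and write $S^\star k_{z_j}=\pi(\bar D_j)\kappa_w$. By \eqref{eq:der} and \eqref{eq:S}, the map $S$ agrees on $V$ with $\cD_0f(h)=\sum_j(R_{D_j}f(h),w)z_j$. To make sure that every smooth section is sent to a section, we average over $L$:
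$$\cD f(h):=\int_L\sigma(l)\cD_0f(hl)\,dl=\sum_j\int_L(R_{\Ad(l)D_j}f(h),\tau(l)w)\,\sigma(l)z_j\,dl.$$
This operator has the form \eqref{eq:D}, takes values in $C^\infty(H\times_\sigma Z)$, and still equals $S$ on $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
a) By Lemma~\ref{lem:T}, $V$ is a Hilbert sum of discrete series of $H$, each occurring finitely often. By Fact~\ref{fact:HC}\,b) and c), $V[\sigma]$ is finite dimensional. The projection of $V_K$ to $V[\sigma]$ is dense in $V[\sigma]$ and contained in $V_K$, so $V[\sigma]\subset V_K$. Since $S^\star k_z\in V[\sigma]$ for every $H$-map $S$, Lemma~\ref{lem:diff} applies.

b) Let $S\ne0$ be a differential $H$-map. By \eqref{eq:S}, some $S^\star k_z$ is nonzero. It lies in $V_K$ by Lemma~\ref{lem:diff}, and in $V_\disc$ by \eqref{eq:schur}. Now apply Lemma~\ref{lem:all}.

c) Fix $z\neq0$. The linear map $A\mapsto Ak_z$ is injective on $\Hom_H(Y,V)$, because $Y$ is irreducible. It takes values in $V_K$, by Lemma~\ref{lem:diff} for $S=A^\star$. So the Banach space $\Hom_H(Y,V)$ has at most countable dimension. By Baire's theorem it is finite dimensional.

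For the last assertion, the direct implication is a). Conversely, if $V_\disc\neq0$, then Lemma~\ref{lem:T} provides a nonzero $H$-map from $V$ to some $Y$. Then b) gives discrete decomposability, and c) gives finite multiplicities.
\end{proof}

\begin{rmk}
In \cite[Proposition 4.4]{OV2}, the target in a) and b) is more general: it is $L^2(H\times_\nu E)$, respectively its discrete part, for any finite dimensional representation $(\nu,E)$ of $L$. The same proof applies. In case a), the image of $S$ lies in the discrete part, by \eqref{eq:schur}. For irreducible $Y$, evaluation at $e$ embeds $\Hom_H(Y,L^2(H\times_\nu E))$ in $\Hom_L(Y,E)$. By Fact~\ref{fact:HC}, the discrete part is therefore a finite sum of irreducible subspaces. So point evaluation on it is continuous, and it can replace $Y$ in Lemma~\ref{lem:diff} and in the proofs of a) and b).
\end{rmk}

\begin{examp}\label{ex:empty}
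The condition $V_\disc\ne0$ cannot be omitted. Let $H$ be the diagonal in $G=SU(1,1)\times SU(1,1)$, and let $\pi$ be the outer tensor product of a holomorphic discrete series with its dual (cf.\ \cite{Re}). Then $\tau$ is trivial on $L$, and by Lemma~\ref{lem:T} restriction to $H$ is an $H$-map $V\to L^2(H/L)$.

This map is injective. Indeed, up to a nowhere vanishing factor, an element of $V$ is a function $F(\zeta,\eta)$ on the bidisc, holomorphic in $\zeta$ and antiholomorphic in $\eta$, and such a function is determined by $F(\zeta,\zeta)$. No discrete series of $SU(1,1)$ has an $L$-fixed vector, so $L^2(H/L)_\disc=0$. By \eqref{eq:schur}, $V_\disc=0$. Thus every $H$-map $V\to Y$ is zero, hence differential, while $res_H(\pi)$ is not admissible.
\end{examp}

\section{Discrete decomposability via cusp forms}

Let $\Xi_G$ be Harish-Chandra's spherical function. The Schwartz space $\cC(G)$ consists of the smooth functions all of whose left and right derivatives are $O(\Xi_G(\exp X)(1+|X|)^{-m})$ at $k\exp X$, for every $m$; here $k\in K$ and $X\in\p_\R$. The space $\cC(H)$ is defined in the same way. A {\it cusp form} on $H$ is a function $\varphi\in\cC(H)$ such that $\int_N\varphi(hn)\,dn=0$ for all $h\in H$ and for the unipotent radical $N$ of every proper parabolic subgroup. A vector valued function is a cusp form if its components are.

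For $X\in\p_\R$, let $\rho_G(X)$ be half the sum of the positive eigenvalues of $\ad X$ on $\g$, counted with multiplicity. Define $\rho_H$ similarly. We need three more results of Harish-Chandra, which also underlie the proof in \cite{OV2}.

\begin{fact}\label{fact:cusp}
a) $\cC(G)$ is stable under translations and contains the $K$-finite matrix coefficients of the discrete series \cite{HC1}.

b) There are constants $C,d$ such that
$$e^{-\rho_G(X)}\le\Xi_G(\exp X)\le C(1+|X|)^de^{-\rho_G(X)}\qquad(X\in\p_\R),$$
and likewise for $H$ \cite[4.5.3]{Wa}.

c) The space of cusp forms on $H$ is $\cC(H)\cap L^2(H)_\disc$ (\cite{HC1}, \cite{HC2}; this formulation is recalled in \cite[\S2]{AFS}).
\end{fact}

Let $D$ belong to the $n$-th symmetric power of the orthogonal complement of $\p\cap\h$ in $\p$, viewed in $U(\g)$ by symmetrization. The normal derivative of $f\in V$ is $r_n(f)(D)=(R_Df)|_H$. The symbol $r_n(\Phi_0^\star)$ stands for the family of functions $r_n(\kappa_w)$, $w\in W$. The first three conditions below are those of (B).

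\begin{thm}\label{thm:B}
The following statements are equivalent.

a) $res_H(\pi)$ is discretely decomposable.

b) $r_n(\Phi_0^\star)$ is a cusp form on $H$ for every $n\ge0$.

c) $K_\lambda(\cdot,y)|_H$ is a cusp form for every $y\in G$.

d) $\Phi_0|_H$ is a cusp form.

e) $h\mapsto(v,\pi(h)v)$ is a cusp form on $H$ for some nonzero $v\in V_K$.
\end{thm}

\begin{proof}
Assume a). By \eqref{eq:der}, the components of the functions in b) and c) are, up to complex conjugation, of the form $T_v(\pi(y)u)$ with $u,v\in V_K$ and $y\in G$. By Fact~\ref{fact:cusp}\,a), such a function is the restriction of an element of $\cC(G)$. We have $\rho_H\le\rho_G$ on $\p_\R\cap\h$, because $\h$ is an $\ad X$-stable subspace of $\g$. So Fact~\ref{fact:cusp}\,b) shows that $T_v(\pi(y)u)\in\cC(H)$. This function also lies in $L^2(H)_\disc$, by Lemma~\ref{lem:T} and \eqref{eq:schur}. Hence it is a cusp form, and b) and c) hold.

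Each of b) and c) implies d): take $n=0$, respectively $y=e$. Next, d) implies e) with $v=\kappa_w$, since $(\kappa_w,\pi(h)\kappa_w)=(\Phi_0(h)^\star w,w)$.

Assume e), so that $T_vv\in L^2(H)_\disc$ by Fact~\ref{fact:cusp}\,c). Write $v=v_d+v_c$ with $v_d\in V_\disc$ and $v_c\in V_\cont$. By \eqref{eq:schur}, $T_vv_c$ is the component of $T_vv$ in $L^2(H)_\cont$, so it is zero. It is a continuous function, and therefore
$$0=T_vv_c(e)=(v_c,v)=\|v_c\|^2.$$
Thus $v\in V_\disc$, and Lemma~\ref{lem:all} gives a).
\end{proof}

\section{Notation}

\noindent
- $V=H^2(G,\tau)$, $Y=H^2(H,\sigma)$: models of discrete series for $G$ and $H$ (Section 2).\\
- $\kappa_w$, $k_z$: the vectors that represent evaluation at $e$ on $V$ and $Y$.\\
- $K_\lambda$, $\Phi_0$: reproducing kernel and lowest $K$-type spherical function of $V$.\\
- $V_K$, $V[\sigma]$: the $K$-finite vectors and an $L$-isotypic component.\\
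- $\cH_\disc$, $\cH_\cont$: the discrete part under $H$ and its orthogonal complement.\\
- $T_v$: restriction to $H$ of a matrix coefficient (Section 3).\\
- $\cC(G)$, $r_n$: Schwartz space and normal derivatives (Section 5).

\end{document}
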